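\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\msun}{M_\odot}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\ov}{{\cal O}}
\newcommand{\FF}{{\rm FF}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\hf}{{\textstyle\frac12}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\prl}{{\it Phys. Rev. Lett. }}
\newcommand{\prd}{{\it Phys. Rev.} D }
\newcommand{\cqg}{{\it Class. Quantum Grav. }}
\newcommand{\tit}{{\it IEEE Trans. Inf. Theory }}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[]{Template families that outperform exact waveforms in nonspinning binary black hole searches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Template models for binary black hole (BBH) searches are commonly ranked by their fitting factors, so that exact waveforms appear to be the best possible templates.
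In this work, we show that they are not the best once the number $N$ of templates is fixed, and we find the family that is.
For any smooth, nondegenerate signal model, we derive the joint effect of model error and discreteness on the mean fitting factor of an optimally placed bank at large $N$.
The best model is the one closest to a smoothed signal, obtained by moving the waveform along the mean curvature vector $H$ of the signal manifold.
For a two-parameter family such as nonspinning BBHs, the smoothed templates lower the mean mismatch of the best bank of exact waveforms by the fraction $(5/288\sqrt3)\,W/N$, where $W=\int\|H\|^2$ is the Willmore energy of the manifold.
We prove that no bank of $N$ filters of any kind does better at this order.
The minimal match can also be raised.
For first post-Newtonian inspirals in noise that rises as $f^{-4}$ without a cutoff, the gain survives in the dense limit: an explicit family needs at least $7.6\%$ fewer templates than any bank of exact waveforms with the same minimal match.
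All results are analytic and asymptotic in the bank size.
\end{abstract}

\section{Introduction}

Most gravitational wave signals seen by ground-based detectors come from binary black holes (BBHs).
They are found by correlating the data with a finite bank of templates.
A signal loses signal-to-noise ratio in this process for two reasons: the template model is imperfect, and the bank is discrete.
The two losses together are usually required to stay below $3\%$.

Cho~\cite{Cho15} addressed the first loss for nonspinning BBHs with $m_{1,2}\geq4\msun$ and $M\leq30\msun$.
That work compared PhenomA, PhenomB and PhenomC~\cite{Aji08,Aji11,San10} with EOBNRv2 signals~\cite{Pan11} on a grid fine enough to remove the second loss.
It then assigned to each of four subregions the model with the best fitting factor (FF).
The resulting effective template family has FFs above 0.97 everywhere and above 0.99 in most of the region.
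Later models~\cite{Kha16,Pra20,Pom23,Hab26} are much more accurate.
The end point of this development is a bank of exact waveforms, whose model error is zero.

The second loss has mainly been treated as a problem of placement~\cite{Owe96,Pri07,Har09,Rou19,Wer26}.
Allen~\cite{All21} pointed out that the detection rate is governed by the mean mismatch, so that the best bank is an optimal quantizer.
He also showed that placement has little left to offer; in two dimensions the best lattice improves on the square lattice by $4\%$.
Keppel~\cite{Kep13} optimized the low frequency cutoff together with the spacing.
Other methods lower the cost of evaluating each template~\cite{Can10,Kac26} and are complementary to the choice of templates studied here.

Templates need not be waveforms.
Unphysical templates have been used to absorb model error~\cite{Buo03} and to obtain flat coordinates~\cite{Rou19}, and Yan \etal~\cite{Yan22} improved on matched filtering by training filters numerically.
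In quantization theory, it is classical that a code point belongs at the centroid of its cell~\cite{Llo82}, which lies off a curved manifold.
This effect is known exactly for a circle~\cite{Ros23}, and it does not change the leading term of the error on a general submanifold~\cite{Ayd25}.
To our knowledge, neither the optimal template family nor its advantage over exact waveforms has been determined.

In this work, we optimize over all filters instead of over a list of models, and we count both losses.
Theorem~\ref{t.model} gives the efficiency of any model close to the signal and corrects the selection rule of Ref.~\cite{Cho15}.
Theorem~\ref{t.opt} identifies the optimal family for a two-parameter search.
Theorems~\ref{t.mm} and \ref{t.wall} give improvements of the minimal match.
Our benchmark is the best bank of exact waveforms, so the gains cannot be obtained from more accurate modelling or from better placement.

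\section{Template waveforms}

\subsection{Exact waveforms}

We work on a finite frequency band with the real inner product
\be
\ip{u}{h}=4\,{\rm Re}\int\frac{u(f)h^*(f)}{S_n(f)}\,df ,
\ee
where $S_n$ is the noise spectrum. Signals and templates have unit norm.
A shift $z=(t_c,\phi_c)$ of time and phase acts as $R_zh=e^{i(2\pi ft_c+\phi_c)}h$.
The overlap and the associated distance are
\be
\ov(u,h)=\max_z\ip{u}{R_zh},\qquad \delta^2=2(1-\ov)=\min_z\|u-R_zh\|^2 .
\ee
Since the $R_z$ form a group of isometries, $\delta$ obeys the triangle inequality.

The signals $h_\theta$ are labelled by $\theta\in\Theta$, the closure of a bounded Lipschitz domain in $\mathbb{R}^d$.
For nonspinning BBHs, $d=2$ and $\theta$ specifies the masses.
The signal may be the dominant mode of an inspiral-merger-ringdown waveform, or all its modes at a fixed orientation.
Aligned spins can be included by raising $d$.
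Except in Theorem~\ref{t.wall}, we assume the following on a compact neighbourhood $\Theta^+$ of $\Theta$.
\begin{enumerate}
\item The map $\theta\mapsto h_\theta$ is smooth.
\item The vectors $ih,ifh,\partial_1h,\dots,\partial_dh$ are linearly independent over $\mathbb{R}$, and $\ov(h_\theta,h_{\theta'})<1$ for $\theta\neq\theta'$.
\end{enumerate}
By an exact waveform we mean any $h_\theta$ with $\theta\in\Theta^+$.
The letters $c$ and $C$ denote positive constants that do not depend on $\theta$ or on the bank size.
Taking $|\phi_c|\leq\pi$, we have
\be\label{e.proper}
\|R_zh_\theta-h_\theta\|\geq c\min(1,|z|).
\ee
This follows from (ii) for small $z$, from the Riemann--Lebesgue lemma for large $t_c$, and from compactness in between.

Fix $\theta$ and write $h=h_\theta$.
Let $k(\xi)=R_{z(\xi)}h_{\theta+\xi}$, where the linear function $z(\xi)$ makes each $\partial_ak(0)$ orthogonal to $ih$ and $ifh$.
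We call a vector {\it normal} at $\theta$ if it is orthogonal to $h$, $ih$, $ifh$ and all $\partial_ah$, and we denote the projection on such vectors by $\perp$.
The metric, the second fundamental form and the mean curvature vector are
\be\label{e.geom}
g_{ab}=\ip{\partial_ak}{\partial_bk},\qquad B_{ab}=(\partial_a\partial_bk)^\perp,\qquad H=g^{ab}B_{ab},
\ee
all evaluated at $\xi=0$.
We write $g(\xi)=g_{ab}\xi^a\xi^b$, and similarly for other tensors.

\subsection{Approximate models}

Consider a template close to the signals in $\Theta$, and let $h_\theta$ be the nearest waveform.
After a shift of time and phase, the conditions for a minimum of the distance give
\be\label{e.model}
u=\sqrt{1-\|n\|^2}\;h_\theta+n,\qquad n\ \mbox{normal at }\theta .
\ee
We therefore describe a template model by its error $n(\theta)$.
For a piecewise family such as that of Ref.~\cite{Cho15}, $n$ jumps at the boundaries of the subregions.

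\begin{lemma}\label{l.local}
Uniformly for small $\xi$ and $n$,
\bea
\ov(h_\theta,h_{\theta+\xi})&=&1-\hf g(\xi)+O(|\xi|^3),\label{e.metric}\\
\ov(u,h_{\theta+\xi})&=&\ov(h_\theta,h_{\theta+\xi})+\hf\ip{n}{B(\xi)}-\hf\|n\|^2\nonumber\\
&&+\,O\!\left(\|n\||\xi|^3+\|n\|^2|\xi|^2+\|n\|^4\right).\label{e.local}
\eea
\end{lemma}

\pf
Put $\lambda=(1-\|n\|^2)^{1/2}$, $F_0(z)=\ip{h}{R_zk(\xi)}$ and $F_1(z)=\ip{n}{R_zk(\xi)}$.
The two overlaps are the maxima of $F_0$ and of $\lambda F_0+F_1$.
By (\ref{e.proper}), both are attained in a ball $|z|\leq C(|\xi|+\|n\|)$, on which $F_0$ is uniformly concave.
The choice of $z(\xi)$ gives $\nabla F_0(0)=O(|\xi|^2)$.
Hence $F_0$ has its maximum at some $z_0=O(|\xi|^2)$, and (\ref{e.metric}) follows.

Since $n$ is normal, $|\nabla F_1|\leq C\|n\|(|\xi|+|z|)$ and $F_1(z_0)=\hf\ip{n}{B(\xi)}+O(\|n\||\xi|^3)$.
Moving a distance $t$ from $z_0$ increases $\lambda F_0+F_1$ by at most
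\[
-ct^2+C\|n\|(|\xi|+t)\,t=O(\|n\|^2|\xi|^2).
\]
Expanding $\lambda$ in $\lambda F_0(z_0)+F_1(z_0)$ gives (\ref{e.local}).
\eop

Together with (ii), equation (\ref{e.metric}) shows that $\delta(h_\theta,h_{\theta'})$ is comparable to $|\theta-\theta'|$ on $\Theta^+$.

\subsection{Smoothed waveforms}\label{s.smooth}

Given a small length $\sigma(\theta)$, we define the {\it smoothed family} by (\ref{e.model}) with
\be\label{e.smooth}
n_*=\hf\sigma^2H .
\ee
To leading order, this is the normal displacement produced by averaging the aligned signals $k(\xi)$ with covariance $\sigma^2g^{ab}$.

The family has a simple Fourier-domain form if $h_\theta=A(f)e^{i\Psi(f;\theta)}$, where $A$ does not depend on $\theta$ and $\Psi$ is smooth.
Let $w=4A^2/S_n$, which is a probability density.
Choose linear coordinates in which $g_{ab}$ is the identity at $\theta$.
Let $\psi_a$ be $\partial_a\Psi$ with its components along $1$ and $f$ removed, so that the $\psi_a$ are orthonormal in $L^2(w)$.
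Let $\Pi$ remove the components along $1$, $f$ and all $\psi_a$.
Differentiating twice gives
\be\label{e.B}
B_{ab}=\left(g_{ab}-\psi_a\psi_b+i\,\Pi\,\partial_a\partial_b\Psi\right)h .
\ee
With $K=\sum_a\psi_a^2$ and $\Delta=\sum_a\partial_a^2$, we obtain $\|H\|^2\geq{\rm Var}_w(K)$ and
\be\label{e.taper}
u_*(f)\propto A(f)\,e^{-\sigma^2K(f)/2}\,\exp\!\left[i\Psi+\hf i\sigma^2\,\Pi\,\Delta\Psi\right]+O(\sigma^4).
\ee
The amplitude is thus tapered at those frequencies where the phase varies most between neighbouring templates.
Suppose that $\Psi$ is linear in $\theta$, as in the banks of Ref.~\cite{Rou19}, and that $\sigma$ is constant.
Then all templates have the same taper, which can be applied once to the data.

For post-Newtonian (PN) phases of any order, $H$ never vanishes.
Indeed, a nonzero combination of the $\psi_a$ is a nonconstant finite sum of terms $f^\gamma(\ln f)^j$, and is therefore unbounded on $(0,\infty)$.
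A convex combination of squares of such functions is also unbounded, so by analyticity it is not constant on the band.
It follows from (\ref{e.B}) that
\be\label{e.kappa}
\kappa\equiv\min_{\theta\in\Theta^+}{\rm dist}\Big(0,\ {\rm conv}\{B(e):g(e)=1\}\Big)
\ee
is positive, and $\|H\|\geq d\,\kappa$.
We use the same definition of $\kappa$ for general signals.

\subsection{Comparison}

Table~\ref{tab} summarises the three kinds of family.
The FF of a continuous family sees only the size of $n$.
The loss of a finite bank, which we derive next, also depends on its direction.

\begin{table}[h]
\caption{\label{tab}Template families at leading order in $n$. The last column is the mean mismatch of the best bank drawn from the family, minus that of the best bank of as many exact waveforms. The population is $P$, and $\sigma$ is given by (\ref{e.sigma}).}
\begin{center}
\begin{tabular}{lccc}
\br
Family & Error & Continuous FF & Excess loss\\
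\mr
Exact & $0$ & $1$ & $0$\\
Approximate & $n$ & $1-\|n\|^2/2$ & $\hf\int(\|n-n_*\|^2-\|n_*\|^2)\,dP$\\
Smoothed & $n_*$ & $1-\|n_*\|^2/2$ & $-\hf\int\|n_*\|^2\,dP$\\
\br
\end{tabular}
\end{center}
\end{table}

\section{Efficiency of the template models and the optimal template family}

\subsection{BBH search and fitting factor}

For a bank $U=\{u_1,\dots,u_N\}$, the fitting factor and the loss are
\be
\FF_U(\theta)=\max_i\ov(u_i,h_\theta),\qquad L(U)=\int_\Theta(1-\FF_U)\,dP .
\ee
Here $P=p\,dv$ is the source distribution, $dv$ is the volume element of $g$, and $p$ is continuous and positive; we extend it to $\Theta^+$.
The fraction of detections lost is $3L$ to leading order~\cite{All21}.
The {\it cell} $C_i$ is the set of signals best matched by $u_i$, with ties broken measurably.
We denote the infimum of $L$ over banks of $N$ exact waveforms by $L_0(N)$, and over banks of $N$ arbitrary unit vectors by $L_*(N)$.

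We use Zador's theorem on a Riemannian manifold~\cite{Zad82,Gru04}.
It states that the least value of $\int\min_i{\rm dist}_g(\theta,\theta_i)^2\,dP$ over $N$ points is asymptotic to
\be\label{e.zador}
d\,G_d\,Z^{1+2/d}N^{-2/d},\qquad Z=\int_\Theta p^{d/(d+2)}dv ,
\ee
where $G_d$ depends only on $d$ and $G_2=5/(36\sqrt3)$.
Define
\be\label{e.sigma}
s^2=G_dZ^{2/d}p^{-2/(d+2)},\qquad \sigma^2=s^2N^{-2/d}.
\ee
Then (\ref{e.zador}) equals $d\int\sigma^2dP$.
If the loss of a sequence of banks tends to zero, then $\FF_U\to1$ uniformly, because $\min_i\delta(u_i,h_\theta)$ is Lipschitz in $\theta$ and $p$ is positive.
By (\ref{e.metric}), we therefore have $L_0(N)\sim(d/2)\int\sigma^2dP$.

Consider, for each $N$, at most $N$ points $\theta_i\in\Theta^+$ and a measurable partition $\{C_i\}$ of $\Theta$.
Put $\xi=\theta-\theta_i$ on $C_i$, and evaluate tensors at $\theta_i$.
We call the sequence {\it efficient} if
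\be
\sup|\xi|\to0,\qquad N^{2/d}\!\int g(\xi)\,dP\to d\int s^2dP .
\ee
We call a field {\it admissible} if it is bounded, and continuous outside a closed set of measure zero.
The following lemma says that efficient cells are isotropic on average.
It is a counterpart of the whiteness of optimal lattice quantizers~\cite{Zam96}.

\begin{lemma}\label{l.iso}
For an efficient sequence and an admissible symmetric tensor $T$,
\be
N^{2/d}\!\int T(\xi)\,dP\to\int s^2g^{ab}T_{ab}\,dP .
\ee
\end{lemma}

\pf
Let $T$ be smooth, and put $\tau=g^{ab}T_{ab}$.
For small $\epsilon$ of either sign, $g+\epsilon T$ is a metric with volume element $J\,dv$, where $J=1+\epsilon\tau/2+O(\epsilon^2)$.
The density of $P$ in this metric is $p/J$, so $Z$ is replaced by
\[
\int p^{d/(d+2)}J^{2/(d+2)}dv=Z+\frac{\epsilon}{d+2}\int p^{d/(d+2)}\tau\,dv+O(\epsilon^2).
\]
Zador's theorem for the new metric gives
\[
\liminf N^{2/d}\!\int(g+\epsilon T)(\xi)\,dP\geq d\int s^2dP+\epsilon\int s^2\tau\,dP+O(\epsilon^2).
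\]
Subtract the limit for $g$, divide by $\epsilon$, and let $\epsilon\to0$ from both sides.

Continuous $T$ follow by uniform approximation.
An admissible $T$ differs from a continuous tensor by at most $C\chi g$, where $\chi\geq0$ is continuous and $\int\chi\,dP$ is arbitrarily small.
The continuous case applied to $\chi g$ controls this difference.
\eop

\subsection{Losses of the template models}

Model error competes with the curvature term in (\ref{e.local}) when $n$ is of order $\sigma^2$.
Let $V$ be an admissible normal field.
Let $L_V(N)$ be the least loss of $N$ templates drawn from the family (\ref{e.model}) with $n=N^{-2/d}V$.
The smoothed family corresponds to $V_*=s^2H/2$.

\begin{theorem}\label{t.model}
As $N\to\infty$,
\be\label{e.main}
L_V(N)-L_0(N)=\frac{1}{2N^{4/d}}\left[\int\left(\|V-V_*\|^2-\|V_*\|^2\right)dP+o(1)\right].
\ee
\end{theorem}

\pf
Take an efficient sequence.
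Let $\ell_0$ and $\ell_V$ be the mean mismatches when each $C_i$ is served by the exact and by the approximate template at $\theta_i$, respectively.
In (\ref{e.local}) the remainder integrates to $o(N^{-4/d})$, since $\sup|\xi|\to0$ and $\int|\xi|^2dP=O(N^{-2/d})$.
Lemma~\ref{l.iso} with $T=\ip{V}{B}$ then gives
\[
N^{4/d}(\ell_V-\ell_0)\to\int\left(\hf\|V\|^2-\hf s^2\ip{V}{H}\right)dP .
\]
Thus $\ell_V-\ell_0$ equals the right side of (\ref{e.main}).

First choose exact banks within $o(N^{-4/d})$ of $L_0$, with their own cells.
They are efficient, and $L_V\leq\ell_V$ proves one inequality.
Next choose approximate banks within $o(N^{-4/d})$ of $L_V$, with their own cells.
Replacing each template by $h_{\theta_i}$ changes $\delta$ by $O(N^{-2/d})=o(N^{-1/d})$, so these points and cells are also efficient.
Now $L_0\leq\ell_0$ proves the other inequality.
\eop

Theorem~\ref{t.model} changes the rule for combining models.
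Taking the largest FF at each point, as in Ref.~\cite{Cho15}, minimizes $\|n\|$.
The loss of the search is minimized by taking the model with the smallest $\|n-n_*\|$.
In other words, models should be compared with the smoothed signal.
The exact model is not the best choice wherever $H\neq0$.

The benchmark $L_0$ cannot be lowered by giving the templates their own frequency cutoffs.
To see this, assume that $h_\theta(f)$ is jointly continuous and nowhere zero on the band, and that $S_n$ is bounded above and below.
Let $u$ be $h=h_\theta$ with a set $E$ of frequencies removed and the norm restored, and let $\varrho$ be the squared norm of the removed part.
In a dense bank, any signal $k$ in the cell of $u$, aligned with $u$, is close to $u$.
This forces $E$ to be small and the parameters of $k$ to be close to those of $h$, so that ${\rm Re}(k/h)\geq3/4$ on the band.
Hence
\[
\ip{u}{k}\leq\frac{\ip{h}{k}-3\varrho/4}{\sqrt{1-\varrho}}\leq\ip{h}{k},
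\]
and restoring the removed frequencies does no harm.

\subsection{Constructing the optimal template family}

The optimal bank could in principle use filters that belong to no smooth family.
We now show that this brings no further gain at this order in a two-parameter search.

\begin{theorem}\label{t.opt}
In every dimension, $L_0(N)-L_*(N)=O(N^{-4/d})$.
For $d=2$, the smoothed family is optimal among all filters, in the sense that $L_*(N)=L_{V_*}(N)+o(N^{-2})$.
Its gain is
\be\label{e.will}
\frac{L_0(N)-L_*(N)}{L_0(N)}=\frac{5}{288\sqrt3}\,\frac{W+o(1)}{N},\qquad W=\int_\Theta\|H\|^2dv .
\ee
\end{theorem}

The coefficient does not depend on the source distribution.
Up to normalization, $W$ is the Willmore energy of the signal manifold.

The proof needs the shape of the individual cells.
Put $P_i=P(C_i)$ and $\Sigma_i^{ab}=P_i^{-1}\int_{C_i}\xi^a\xi^b\,dP$.
The next lemma is a version of the known stability of the hexagonal pattern~\cite{Gru01,Bou21}.
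We prove it because our cells need not be Voronoi cells.

\begin{lemma}\label{l.hex}
Let $d=2$. For an efficient sequence with $|\xi|\leq C_0N^{-1/2}$,
\be\label{e.hex}
\sum_iP_i\left|N\Sigma_i-s^2g^{-1}(\theta_i)\right|\to0 .
\ee
\end{lemma}

\pf
We use the moment lemma of Fejes T\'oth~\cite{Fej72,Bou21}.
A convex $\nu$-gon of area $v$ has second moment at least $c_\nu v^2$ about any point, where
\[
c_\nu=\frac{1}{2\nu}\left(\frac13\tan\frac\pi\nu+\cot\frac\pi\nu\right).
\]
Equality holds only for a regular polygon centred at that point.
We have $c_6=2G_2$. The values of $1/c_\nu$ for $\nu=3,4,5,6$ are $5.196$, $6$, $6.178$ and $6.2354$, and $1/c_\nu<2\pi$ for all $\nu$.
Hence
\[
\gamma_\nu\equiv\frac1{c_6}+\frac{\nu-6}{20}-\frac1{c_\nu}
\]
vanishes for $\nu=6$ and exceeds $0.002$ otherwise.

Fix $\epsilon>0$. Choose finitely many disjoint closed squares $Q\subset\Theta$ of total probability at least $1-\epsilon$.
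Take them so small that $g$ and $p$ are within a factor $1+\epsilon$ of constants $g_Q$ and $p_Q$ near each $Q$.
We measure lengths and areas in $Q$ with $g_Q$.
Let $I_Q$ contain the indices of the points within coordinate distance $C_0N^{-1/2}$ of $Q$.
These sets are disjoint for large $N$.

For $i\in I_Q$, let $\Omega_i\subset Q$ be the Voronoi cell of $\theta_i$ among these points.
If points coincide, only one of them receives the cell.
Let $\nu_i$, $v_i$ and $J_i$ be its number of sides, its area and its second moment about $\theta_i$.
For a cell of zero area put $\nu_i=6$.
Euler's formula gives $\sum_{I_Q}(\nu_i-6)\leq0$.
With $\bar v=Z/(Np_Q^{1/2})$, completing the square gives
\bea
J_i&=&2c_6\bar vv_i-c_6\bar v^2-c_6^2\bar v^2(\nu_i-6)/20+E_i,\nonumber\\
E_i&=&(J_i-c_{\nu_i}v_i^2)+c_{\nu_i}(v_i-c_6\bar v/c_{\nu_i})^2+c_6^2\bar v^2\gamma_{\nu_i}.\nonumber
\eea
All three terms of $E_i$ are nonnegative.
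Multiply by $Np_Q$ and sum, using $\sum_Q|I_Q|\leq N$ and $\sum_Qp_Q^{1/2}|Q|=Z-O(\epsilon)$.
This yields
\[
N\sum_Qp_Q\sum_{I_Q}J_i\geq c_6Z^2-O(\epsilon)+N\sum_Qp_Q\sum_{I_Q}E_i .
\]
On the other hand, $\int_Q|\xi|^2=\sum_{I_Q}J_i+X_Q$, where $X_Q\geq0$ is the integrated excess of $|\xi|^2$ over the squared distance to the nearest point.
Efficiency means that $N\int g(\xi)\,dP\to c_6Z^2$. Therefore
\be\label{e.excess}
N\sum_iE_i+N\sum_QX_Q=O(\epsilon)+o(1).
\ee

Call $i\in I_Q$ {\it good} if $E_i\leq\epsilon^{1/2}N^{-2}$ and $\theta_i$ is inside $Q$ at coordinate distance more than $3C_0N^{-1/2}$ from its boundary.
Every $C_i$ and $\Omega_i$ has diameter $O(N^{-1/2})$.
By (\ref{e.excess}), the good $C_i$ thus cover all of $\Theta$ except for probability $O(\epsilon^{1/2})+o(1)$, and so do the good $\Omega_i$.

Let $\eta>0$, and take $\epsilon$ small in terms of $\eta$.
A good $\Omega_i$ is a hexagon whose area and moment are nearly extremal.
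By compactness and the equality case of the moment lemma, it is within Hausdorff distance $\eta N^{-1/2}$ of a regular hexagon of area $\bar v$ centred at $\theta_i$.
A point of $C_i$ farther than $\eta N^{-1/2}$ from $\Omega_i$ then lies at least $c\eta N^{-1/2}$ beyond one of its sides.
That side bisects $\theta_i$ and a point at distance at least $cN^{-1/2}$, so the integrand of $X_Q$ there is at least $c\eta/N$.
By (\ref{e.excess}), such points have total probability $O(\epsilon/\eta)+o(1)$.

It follows that the symmetric differences between the good $C_i$ and their regular hexagons have total probability $O(\eta+\epsilon/\eta+\epsilon^{1/2})+o(1)$.
A regular hexagon of area $\bar v$ has covariance $G_2\bar v\,g_Q^{-1}$, which is $s^2g^{-1}/N$ up to a relative error $O(\epsilon)$.
Since $N\xi^a\xi^b$ is bounded, the sum in (\ref{e.hex}) obeys the same bound as the symmetric differences.
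Let $N\to\infty$, then $\epsilon\to0$, and then $\eta\to0$.
\eop

\noindent{\it Proof of Theorem~\ref{t.opt}.}
Put $r=N^{-1/d}$, and take a bank $U$ with $L(U)\leq L_*(N)+N^{-5}$.

We first show that every signal is within $Cr$ of a template, adapting an exchange argument from Ref.~\cite{Gru04}.
Let $D_i=\int_{C_i}\delta(u_i,h_\theta)^2dP$, so that $\sum_iD_i=2L(U)\leq Cr^2$.
At least $N/2$ indices satisfy both $P_i\leq4/N$ and $D_i\leq Cr^2/N$.
If one of them has $P_i=0$, that template can be removed at no cost.
Otherwise, each of these cells contains a signal within $(D_i/P_i)^{1/2}$ of its template.
By the pigeonhole principle, two of these signals are within $Cr$ of each other.
Label them $i$ and $j$ so that $D_j/P_j\leq D_i/P_i$.
Then $\delta(u_i,u_j)\leq2(D_i/P_i)^{1/2}+Cr$, and serving $C_i$ by $u_j$ costs at most $C(D_i+P_ir^2)\leq Cr^{d+2}$.

Suppose now that some signal is at distance $\rho$ from every template.
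Using the freed template for that signal improves the match of all signals within $\rho/4$ of it, and lowers the loss by at least $c\rho^{d+2}$.
Near-optimality of $U$ therefore gives $\rho\leq Cr$.

Discard the templates with empty cells.
Each remaining template has the form (\ref{e.model}), with a label $\theta_i$ in the interior of $\Theta^+$, with $\|n_i\|\leq Cr$, and with $|\xi|\leq Cr$ on $C_i$.
Let $\ell_0\geq L_0(N)$ be the mean mismatch when each $C_i$ is served by $h_{\theta_i}$, and put $b_i=B_{ab}(\theta_i)\Sigma_i^{ab}$.
Lemma~\ref{l.local} gives
\bea
\ell_0-L(U)&\leq&\sum_iP_i\left[\hf\ip{n_i}{b_i}+Cr^3\|n_i\|-\hf(1-Cr^2)\|n_i\|^2\right]\nonumber\\
&\leq&\frac{1+o(1)}{8}\sum_iP_i\left(\|b_i\|+Cr^3\right)^2 .\label{e.upper}
\eea
Since $b_i=O(r^2)$, this proves the first claim.
It also shows that $\ell_0\leq L_0(N)+Cr^4$, so the sequence $(\theta_i,C_i)$ is efficient.

For $d=2$, Lemma~\ref{l.hex} and the boundedness of $N\Sigma_i$ show that $N^2$ times the right side of (\ref{e.upper}) tends to
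\[
\frac18\int s^4\|H\|^2dP=\frac12\int\|V_*\|^2dP=\frac{G_2^2Z^2W}{8}.
\]
By Theorem~\ref{t.model}, the smoothed family attains this gain.
Dividing by $L_0\sim G_2Z^2/N$ gives (\ref{e.will}).
\eop

For $d=2$, $\sigma^2$ is the local mean mismatch, so the local fractional gain is $\sigma^2\|H\|^2/8$.
This can be sizeable when the weight $w$ has long tails.
As an illustration, take phases quadratic and cubic in $f$, and a Gaussian weight cut off far in its tails.
The two $\psi_a$ approach normalized Hermite polynomials, with fourth moments $15$ and $93$ and mixed moment $\langle\psi_1^2\psi_2^2\rangle=31$.
Thus $\|H\|^2\to15+93+62-4=166$.
A hexagonal bank with minimal match $0.97$ has $\sigma^2=0.0125$, for which the leading term is $26\%$.
Higher orders matter at that size, so this figure only indicates the scale of the effect.

There is also a simple ceiling, $L_*(N)\geq L_0(N)/2$, valid for every $N$.
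Align the signals of a cell with its filter, let $\bar h$ be their mean, and put $F=\ip{u_i}{\bar h}\leq\|\bar h\|$.
The mean overlap of two independent signals from the cell is at least $\|\bar h\|^2\geq F^2\geq2F-1$.
Some signal of the cell therefore serves it with mean mismatch at most $2(1-F)$.

\subsection{Minimal match}

The criterion $\FF\geq0.97$ refers to the worst signal rather than the mean.
We first show that a given bank can be improved without moving its points.
The displacement is the one used in minimax filter design~\cite{Ver84}, directed at the nearest point of a convex hull.

\begin{theorem}\label{t.mm}
Suppose that $\kappa>0$ in (\ref{e.kappa}).
Any bank of exact waveforms with $\FF\geq1-\mu$ on $\Theta$ can be replaced by a bank of the same size with
\be
\FF\geq1-\mu+\hf\kappa^2\mu^2-O(\mu^{5/2})\quad\mbox{on }\Theta ,
\ee
uniformly over banks as $\mu\to0$.
\end{theorem}

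\pf
At each $\theta_i$, let $\hat n_i$ be the unit vector towards the point of the convex hull in (\ref{e.kappa}) nearest to zero.
Then $\ip{\hat n_i}{B(\xi)}\geq\kappa g(\xi)$ for all $\xi$.
Use (\ref{e.model}) with $n_i=\mu\kappa\hat n_i$.
A signal in $C_i$ with old mismatch $m\leq\mu$ has $|\xi|=O(\mu^{1/2})$ and $g(\xi)=2m+O(\mu^{3/2})$.
By (\ref{e.local}), its new overlap is at least
\[
1-m+\kappa^2\mu m-\hf\kappa^2\mu^2-O(\mu^{5/2}).
\]
For $\kappa^2\mu\leq1$, this is smallest at $m=\mu$.
\eop

So far the relative gain vanishes in the dense limit.
This need not be so when the band extends far into the low frequency noise.
The standard fit to the Advanced LIGO design curve rises as $f^{-4}$ there~\cite{Aji11b}.
We therefore consider the 1PN family
\be\label{e.1pn}
h_x(f)=A(f)\exp\!\left[i\left(x_1f^{-5/3}+x_2f^{-1}\right)\right],\qquad A\propto f^{-7/6},
\ee
on $0<f\leq f_{\rm high}$, where $x_1$ and $x_2$ are proportional to the two chirp times.
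We assume that $S_n$ is continuous and positive, and that $f^4S_n(f)$ has a positive limit at zero.
Assumption (i) now fails, because $\partial_1h$ has infinite norm.
Let $N_0(\mu)$ and $N_*(\mu)$ be the least numbers of exact waveforms and of arbitrary filters, respectively, that give $\FF\geq1-\mu$ on $\Theta$.

\begin{theorem}\label{t.wall}
For the family (\ref{e.1pn}),
\be
\limsup_{\mu\to0}\frac{N_*(\mu)}{N_0(\mu)}<0.924 .
\ee
This bound is achieved by a lattice of templates
\be\label{e.cos}
u_x(f)\propto h_x(f)\left[1+2\cos\left(l_1f^{-5/3}\right)\right],
\ee
with a single constant $l_1\propto\mu^{5/8}$.
\end{theorem}

\pf
Put $\alpha=8/5$, and take norms in $L^2(w)$, where $w=4A^2/S_n\sim w_0f^{5/3}$ at zero.
Let $Y=\exp(ix_1f^{-5/3})-1$.
Rescaling $f$ by $|x_1|^{3/5}$ and using dominated convergence, we find
\[
\|Y\|^2\sim\beta_1|x_1|^\alpha,\qquad \beta_1=2w_0\int_0^\infty\left(1-\cos f^{-5/3}\right)f^{5/3}df ,
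\]
as $x_1\to0$.
The part of $Y$ above any fixed frequency is only $O(|x_1|)$, so $Y/\|Y\|$ tends weakly to zero.
The functions $\zeta=x_2f^{-1}+2\pi ft_c+\phi_c$ form a three-dimensional subspace of $L^2(w)$, on which $e^{-i\zeta}-1=-i\zeta+o(\|\zeta\|)$.
Hence, as $(x_1,\zeta)\to0$,
\[
\left\|e^{i(x_1f^{-5/3}+\zeta)}-1\right\|^2=\left\|Y-(e^{-i\zeta}-1)\right\|^2\sim\beta_1|x_1|^\alpha+\|\zeta\|^2 .
\]

The minimum of $\|\zeta\|^2$ over $(t_c,\phi_c)$ is $\beta_2x_2^2$ with $\beta_2>0$, and it is attained at a shift linear in $x_2$.
Let $k_x$ be $h_x$ with that shift.
Define $l_1,l_2$ by $\beta_1l_1^\alpha=\beta_2l_2^2=2\mu$, and put $X_j=x_j/l_j$.
Inequality (\ref{e.proper}) still holds, so only small shifts matter for nearby signals.
Thus, as $x-x'\to0$,
\be\label{e.stable}
\delta(h_x,h_{x'})^2\sim\|k_x-k_{x'}\|^2\sim2\mu\left(|X_1-X_1'|^\alpha+|X_2-X_2'|^2\right).
\ee

Distinct members of the family have $\delta>0$, so by compactness an exact waveform covers only nearby signals when $\mu$ is small.
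By (\ref{e.stable}), these lie in a translate of the set $|X_1|^\alpha+X_2^2\leq1+o(1)$.
Since $\alpha<2$, that set is contained in a disc of radius $1+o(1)$.
Covering a rectangle of area $S$ requires at least $2S/(3\sqrt3)$ unit discs~\cite{Ker39,Fej72}.
Exhausting $\Theta$ by disjoint closed rectangles gives
\be\label{e.n0}
N_0(\mu)\geq(1-o(1))\,\frac{|\Theta|}{l_1l_2}\,\frac{2}{3\sqrt3},
\ee
where $|\Theta|$ is the area in the coordinates $x$.

Now let $k_{-1},k_0,k_1$ be the aligned signals at $X=(-1,0),(0,0),(1,0)$ relative to a chosen centre, and let $\bar k$ be their mean.
Up to normalization and a shift, $\bar k$ is the template (\ref{e.cos}).
For any aligned signal $k$,
\[
\|k-\bar k\|^2=\frac13\sum_j\|k-k_j\|^2-\frac1{18}\sum_{j,j'}\|k_j-k_{j'}\|^2 .
\]
When this quantity is below one, the overlap of $k$ with $\bar k/\|\bar k\|$ is at least $(1-\|k-\bar k\|^2)^{1/2}$.
By (\ref{e.stable}), the mismatch at bounded $X$ is therefore at most $\mu[\Gamma(X_1)+X_2^2+o(1)]$, where
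\[
\Gamma(t)=\frac{|t-1|^\alpha+|t|^\alpha+|t+1|^\alpha}{3}-\frac{2+2^\alpha}{9}.
\]

The function $\Gamma$ is convex.
From $2^\alpha=3.0314\ldots$ we get
\[
\Gamma(0)=\frac{4-2^\alpha}{9}<0.1077,\qquad \Gamma(\pm1)=\frac{1+2^{\alpha+1}}{9}<0.7848 .
\]
Hence $\Gamma(X_1)+X_2^2<1$ at the six points $(0,\pm0.944)$ and $(\pm1,\pm0.463)$, and by convexity on the hexagon that they span.
This hexagon has area $2.814$.
It is centrally symmetric, so its lattice translates tile the plane.
One template for each tile that meets $\Theta$ gives
\[
N_*(\mu)\leq(1+o(1))\,\frac{|\Theta|}{2.814\,l_1l_2}.
\]
The ratio to (\ref{e.n0}) is at most $3\sqrt3/5.628+o(1)$, and $3\sqrt3/5.628<0.924$.
\eop

The comparison in Theorem~\ref{t.wall} is with uncut waveforms.
In this regime, unlike the smooth one, a raised cutoff~\cite{Kep13} acts as a crude taper and may recover part of the gain.
We do not claim that the constant $0.924$ is sharp.

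\section{Summary and future work}

Choosing in each mass region the model with the best FF is the correct strategy only for an infinitely dense bank.
For a finite bank, we found that a model should be judged by its distance from the smoothed signal $h+\sigma^2H/2$.
Whenever the mean curvature is not identically zero, the smoothed family has a smaller loss than every equally large dense bank of exact waveforms, however that bank is placed.
This holds for any number of parameters, and so includes aligned spins.
For the two-parameter nonspinning search, we proved that the family is optimal among all filters through order $N^{-2}$, and that its gain is fixed by the Willmore energy.
We also obtained improvements of the minimal match, including a saving of at least $7.6\%$ in bank size for 1PN inspirals in $f^{-4}$ noise.
None of these families requires more filters or a different detection statistic.

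Our results have clear limits.
They are asymptotic, and we have not evaluated them for a measured noise curve at minimal match $0.97$.
The regularity assumptions are hypotheses on the signal model, which we have not verified for a particular inspiral-merger-ringdown code.
In the smooth case the gain is of second order in the mismatch, and no choice of filters can do more than halve the mean loss.
Realizing the full gain also requires a reference model whose own error is small compared with $\|n_*\|$; Theorem~\ref{t.model} quantifies the penalty otherwise.

The next step is to compute $H$ from a current Fourier-domain model, which needs only two parameter derivatives, and to test the smoothed bank in the mass region of Ref.~\cite{Cho15}.
On the theoretical side, the optimal constant for $d\geq3$ and the sharp form of Theorems~\ref{t.mm} and \ref{t.wall} remain open.

\section*{References}
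\begin{thebibliography}{99}
\bibitem{Cho15} Cho H-S 2015 arXiv:1506.02745
\bibitem{Aji08} Ajith P \etal 2008 \prd {\bf 77}, 104017
\bibitem{Aji11} Ajith P \etal 2011 \prl {\bf 106}, 241101
\bibitem{San10} Santamar\'ia L \etal 2010 \prd {\bf 82}, 064016
\bibitem{Pan11} Pan Y \etal 2011 \prd {\bf 84}, 124052
\bibitem{Kha16} Khan S \etal 2016 \prd {\bf 93}, 044007
\bibitem{Pra20} Pratten G \etal 2020 \prd {\bf 102}, 064001
\bibitem{Pom23} Pompili L \etal 2023 \prd {\bf 108}, 124035
\bibitem{Hab26} Haberland M and Buonanno A 2026 arXiv:2606.02690
\bibitem{Owe96} Owen B J 1996 \prd {\bf 53}, 6749
\bibitem{Pri07} Prix R 2007 \cqg {\bf 24}, S481
\bibitem{Har09} Harry I W, Allen B and Sathyaprakash B S 2009 \prd {\bf 80}, 104014
\bibitem{Rou19} Roulet J, Dai L, Venumadhav T, Zackay B and Zaldarriaga M 2019 \prd {\bf 99}, 123022
\bibitem{Wer26} Wernersson A, Irwin J, Lopez M and Caudill S 2026 arXiv:2610.02448
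\bibitem{All21} Allen B 2021 \prd {\bf 104}, 042005
\bibitem{Kep13} Keppel D 2013 arXiv:1303.2005
\bibitem{Can10} Cannon K \etal 2010 \prd {\bf 82}, 044025
\bibitem{Kac26} Kacanja K and Nitz A H 2026 arXiv:2612.00650
\bibitem{Buo03} Buonanno A, Chen Y and Vallisneri M 2003 \prd {\bf 67}, 024016
\bibitem{Yan22} Yan J \etal 2021 arXiv:2104.03961
\bibitem{Llo82} Lloyd S P 1982 \tit {\bf 28}, 129
\bibitem{Ros23} Rosenblatt J and Roychowdhury M K 2023 {\it Commun. Korean Math. Soc.} {\bf 38}, 431
\bibitem{Ayd25} Aydin A D 2025 arXiv:2503.18779
\bibitem{Zad82} Zador P L 1982 \tit {\bf 28}, 139
\bibitem{Gru04} Gruber P M 2004 {\it Adv. Math.} {\bf 186}, 456
\bibitem{Zam96} Zamir R and Feder M 1996 \tit {\bf 42}, 1152
\bibitem{Gru01} Gruber P M 2001 {\it Geom. Dedicata} {\bf 84}, 271
\bibitem{Bou21} Bourne D P and Cristoferi R 2020 arXiv:2012.12129
\bibitem{Fej72} Fejes T\'oth L 1972 {\it Lagerungen in der Ebene, auf der Kugel und im Raum} 2nd edn (Berlin: Springer)
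\bibitem{Ver84} Verd\'u S and Poor H V 1984 \tit {\bf 30}, 328
\bibitem{Aji11b} Ajith P 2011 \prd {\bf 84}, 084037
\bibitem{Ker39} Kershner R 1939 {\it Amer. J. Math.} {\bf 61}, 665
\end{thebibliography}
\end{document}
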